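\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}

\title[Frobenius splittings and liftings beyond $p^2$]{Frobenius splittings and liftings beyond $p^2$:\\
smooth non-liftable examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\operatorname}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

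\begin{abstract}
In every characteristic $p>0$ we construct a smooth Frobenius split variety which does not lift to characteristic zero. We also construct smooth separated Frobenius split algebraic spaces which have no formal lifting to characteristic zero and, for $p>2$, no lifting modulo $p^3$. The examples are not proper.
\end{abstract}

\maketitle

\section*{Introduction}

A variety in positive characteristic need not be the reduction of a variety in characteristic zero. One therefore looks for conditions, visible in characteristic $p$, which guarantee that it is. A natural candidate is the existence of a Frobenius splitting. Toric varieties, flag varieties, ordinary abelian varieties and ordinary K3 surfaces all have one, and they all lift. In this paper we show that a Frobenius splitting by itself is not enough, even on a smooth variety.

Let $X$ be a scheme over an algebraically closed field $k$ of characteristic $p>0$. It is \emph{$F$-split} if the map $\cO_X\to F_*\cO_X$ has an $\cO_X$-linear retraction $\sigma$. In this case the quotient of $W_2\cO_X$ by the ideal $\{(0,a):\sigma(a)=0\}$ defines a canonical flat lifting over $W_2(k)$, see \cite{Zda18}, \cite{AZ21}. Achinger and Zdanowicz raised the problem of going beyond $p^2$, and noted that they knew of no $F$-split variety without a lifting over $W(k)$ \cite[\S1.7]{AZ21}. For normal projective $F$-split varieties, the existence of such a lifting is a folklore conjecture, recorded in \cite{BBKW} and proved there for surfaces. It also holds for smooth Fano varieties, whose obstruction space vanishes by Petrov's Akizuki--Nakano theorem \cite{Petrov}, and for Calabi--Yau varieties under additional hypotheses \cite{BT}, \cite{Takamatsu}. As far as we know, no smooth $F$-split variety or algebraic space was known to be non-liftable.

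We construct three such examples (Theorem \ref{main}). For every $p$, there is a smooth $F$-split variety of dimension $5$ which lifts over no discrete valuation ring of characteristic zero, however ramified. For every $p$, there is a smooth separated $F$-split algebraic space of dimension $5$ which does not even lift formally. For every $p>2$, there is a smooth separated $F$-split algebraic space of dimension $4$ which does not lift over $W_3(k)$. The last statement is optimal. In particular, for $p>2$ no construction of liftings of smooth $F$-split schemes that is compatible with \'etale morphisms can reach $p^3$. Our examples are not proper, and we do not settle the conjecture for projective varieties.

The usual way to produce a non-liftable variety is to blow up a subvariety $\Lambda\subset B$ which does not lift inside $B$, as in \cite{LS} and \cite{AZ17}. If $\Lambda$ is obstructed modulo $p^2$, this destroys the Frobenius splitting. So we need a space which remembers $\Lambda$ too weakly to be obstructed modulo $p^2$, but strongly enough to be obstructed later. We take $\Lambda$ of codimension two, and place it in the double locus of a divisor $D\subset B$. After removing a subset $Z$ of codimension three, we write $D=\{f_1f_2=0\}$ \'etale locally and glue the families of rational curves
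\[
t=f_1t_1,\qquad t_1=f_2t_2 .
\]
The total space is $F$-split whenever $B$ is. Each of its liftings gives a lifting of $\Lambda\setminus Z$. Modulo $p^2$ this lifting may have poles along $Z$, so there is no contradiction. In characteristic zero such poles are impossible, and already modulo $p^3$ they must satisfy a quadratic equation (Proposition \ref{modp3}).

Several ingredients are borrowed. Gluing blow-ups performed in different orders is Hironaka's idea \cite[Appendix B, 3.4]{Hartshorne}; for families of rational curves see \cite{Fulghesu}, \cite{ACFW}. That a small resolution forces a node to persist in a lifting was exploited in \cite{CvS} and \cite{LS}. Our quadratic equation is an arithmetic relative of the Hessian obstructions in the deformation theory of non-isolated singularities \cite{dJvS}. The origins of the two subvarieties $\Lambda$ that we use are indicated in Section \ref{examples}.

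\subsection*{Notation}

We write $W=W(k)$ and $W_m=W/p^m$. A variety is an integral separated scheme of finite type over $k$. The letter $A$ denotes an Artinian local $W$-algebra with residue field $k$, and liftings over $A$ are flat by definition. The letter $V$ denotes a discrete valuation ring of characteristic zero with residue field $k$ and uniformizer $\varpi$. A \emph{lifting} of a variety $X$ over $V$ is a separated flat $V$-scheme of finite type with special fibre $X$. A \emph{formal lifting} is a compatible system of liftings over the rings $V/\varpi^m$. Liftings can be base changed to the completion, so we always take $V$ complete. On algebraic spaces we use the \'etale topology.

\section{Chains of rational curves}\label{chains}

\subsection{}\label{base}
In Sections \ref{chains} and \ref{double} we fix a smooth projective $W$-scheme $\cB$. We assume that its special fibre $B$ is connected, $F$-split, of dimension at least $3$, and satisfies
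\[
H^1(B,T_B)=H^1(B,\cO_B)=H^2(B,\cO_B)=0 .
\]
In particular, every line bundle on $B$ lifts to $\cB$. Since $B$ is $F$-split, we have $H^1(B,L^{-1})=0$ for every ample $L$ \cite[Theorem 1.2.9]{BK}.

Let $Z\subset B$ be closed of codimension at least $3$, let $U=B\setminus Z$, and let $U_A\subset\cB_A$ be the corresponding open subscheme. The vanishing of local cohomology gives
\begin{equation}\label{hartogs}
H^i(U,E)=H^i(B,E)\qquad(i=0,1)
\end{equation}
for every vector bundle $E$ on $B$. By d\'evissage, sections of a vector bundle on a smooth $A$-scheme extend uniquely across closed subsets of codimension at least $2$. It follows that \emph{a relative effective Cartier divisor on $U_A$ extends uniquely to one on $\cB_A$}. Indeed, $H^1(U,\cO_U)=0$, so its line bundle is determined by its reduction and hence comes from $\cB$. Then its defining section extends.

\subsection{}
Our spaces are built from the following data.

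\begin{defin}
An \emph{oriented divisor} consists of
\begin{itemize}
\item a reduced ample divisor $D\subset B$;
\item a closed subset $Z\subset B$ of codimension at least $3$, such that on $U=B\setminus Z$ the divisor $D$ has normal crossings with at most two branches through each point;
\item a choice of a \emph{first branch} along $\Sigma=\op{Sing}(D\cap U)$, that is, a section of the \'etale double cover of $\Sigma$ which parametrizes the branches.
\end{itemize}
A \emph{chart} is an affine scheme $U'$ \'etale over $U$, together with an equation $f_1f_2=0$ of $D$ on $U'$. We require that $\{f_1=0\}$ and $\{f_2=0\}$ are smooth, possibly empty, and transversal, and that $\{f_1=0\}$ is the first branch along their intersection.
\end{defin}

Charts cover $U$. To a chart we attach the scheme
\begin{equation}\label{model}
X'=\{t=f_1t_1,\ \ t_1=f_2t_2\}\ \subset\ U'\times\PP^1_t\times\PP^1_{t_1}\times\PP^1_{t_2},
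\end{equation}
where both equations are read as equations of bidegree $(1,1)$. It is obtained from $U'\times\PP^1_t$ by blowing up first $\{t=f_1=0\}$ and then $\{t_1=f_2=0\}$. Both centres are smooth of codimension two. The fibres of $X'\to U'$ are chains of at most three projective lines.

Near a point of $\Sigma$, the ideals $(f_1)$ and $(f_2)$ do not depend on the chart. Away from $\Sigma$, the scheme $X'$ is simply the blow-up of $D\times\{0\}$. Moreover, isomorphisms between these modifications are unique. Therefore the schemes $X'$ glue to an algebraic space $X=X(D)$ with a proper birational morphism
\[
\rho=(\pi,t)\colon X\to U\times\PP^1,\qquad R\rho_*\cO_X=\cO_{U\times\PP^1}.
\]
The flat morphism $\pi$ has two sections $S_0$ and $S_\infty$, given by $t=t_1=t_2=0$ and $t=t_1=t_2=\infty$. Their normal bundles are $\cO_U(-D)$ and $\cO_U$.

\begin{prop}\label{split}
The algebraic space $X(D)$ is smooth, connected, separated, of finite type and $F$-split. It is a variety if $U$ is covered by Zariski open charts.
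\end{prop}

\begin{proof}
Only the splitting needs an argument. On a smooth space, maps $F_*\cO\to\cO$ correspond to sections of $\omega^{1-p}$, compatibly with \'etale maps \cite[\S1.3]{BK}. If $\sigma_B$ is a splitting of $B$, then $\sigma_B\otimes(t\partial_t)^{p-1}$ is a splitting of $U\times\PP^1$ which vanishes to order $p-1$ along $U\times\{0\}$. Each of our two centres has codimension two and lies on the strict transform of this divisor. Hence
\[
K_X+S_0=\rho^*\big(K_{U\times\PP^1}+U\times\{0\}\big),
\]
and the splitting defines a regular section of $\omega_X^{1-p}$. The corresponding map sends $1$ to $1$ on a dense open subspace, and so everywhere.
\end{proof}

\subsection{}
We now show that every lifting of $X(D)$ is again of the form \eqref{model}.

\begin{prop}\label{liftings}
Let $\wt X$ be a lifting of $X=X(D)$ over $A$. Then there are a lifting $\wt\rho\colon\wt X\to U_A\times\PP^1$ of $\rho$ and a relative Cartier divisor $\wt D\subset\cB_A$ lifting $D$ with the following property. On every chart there are liftings $\tilde f_i$ of $f_i$ such that $\wt D=\{\tilde f_1\tilde f_2=0\}$ and
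\[
\wt X\times_{U_A}U'_A\simeq\{t=\tilde f_1t_1,\ \ t_1=\tilde f_2t_2\}
\]
over $U'_A\times\PP^1$, where $U'_A$ is the \'etale lifting of $U'$. The ideals $(\tilde f_i)$ are determined by $\wt D$. For a formal lifting over $V$, these data can be chosen compatibly for all $A=V/\varpi^m$.
\end{prop}

\begin{proof}
By \eqref{hartogs} and our assumptions, the three groups
\[
H^1(X,\rho^*T_{U\times\PP^1})=H^1(U\times\PP^1,T_{U\times\PP^1}),\qquad H^1(U,\cO_U(-D)),\qquad H^1(U,\cO_U)
\]
vanish. So we can lift, one small extension at a time, the morphism $\rho$ to $\wt\rho=(\wt\pi,t)$ and the divisors $S_0,S_\infty$ to $\wt S_0,\wt S_\infty$. The latter are sections of the proper flat morphism $\wt\pi$. Since $H^0(U_A,\cO)=A$, the map $t$ is constant on each of them. At each step we correct $t$ by an infinitesimal automorphism of $\PP^1_A$, so that these constants are $0$ and $\infty$. Let $\wt D\subset U_A\simeq\wt S_0$ be the zero scheme of $dt$, viewed as a section of the conormal bundle of $\wt S_0$. It lifts $D\cap U$, and it extends to $\cB_A$ by \ref{base}. These choices are compatible in a tower.

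Fix a chart and put $\wt X'=\wt X\times_{U_A}U'_A$. A line bundle of non-negative degree on each component of a chain of projective lines has no $H^1$. Hence $H^1(X',t_i^*T_{\PP^1})=0$, and $t_1,t_2$ lift to $\wt X'$. Using $\op{PGL}_2(U'_A)$, we arrange that they too take the values $0$ and $\infty$ on $\wt S_0$ and $\wt S_\infty$.

Let $M=t^*\cO(1)\otimes t_1^*\cO(1)$. The sheaf $\wt\pi_*M$ is locally free of rank three, and its formation commutes with base change. The monomials $1,t,t_1,tt_1$ define a map $\cO^4\to\wt\pi_*M$. Over $k$ this map is surjective, with kernel generated by $t-f_1t_1$. Thus it is surjective over $A$, and this relation lifts to a relation $a+bt+ct_1+dtt_1=0$ in which $b$ is a unit. Restricting to the two sections gives $a=d=0$. So $t=\tilde f_1t_1$ for a lifting $\tilde f_1$ of $f_1$. In the same way $t_1=\tilde f_2t_2$.

We have obtained a morphism from $\wt X'$ to the scheme in the statement. It is an isomorphism over $k$ and its source is flat over $A$, so it is an isomorphism. Along $\wt S_0$ we have $dt=\tilde f_1\tilde f_2\,dt_2$, which gives the equation of $\wt D$.

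Finally, consider two factorizations of the same equation of $\wt D$. By induction we may assume that they differ by $(\epsilon a_1,\epsilon a_2)$, where $\epsilon\in A$ is nonzero and killed by the maximal ideal. Then $a_1f_2+a_2f_1=0$ on $U'$. As $f_1$ and $f_2$ are coprime, $f_i$ divides $a_i$. So the factors differ by units.
\end{proof}

The \emph{singular scheme} of a relative Cartier divisor in a smooth scheme is cut out by a local equation and its relative partial derivatives.

\begin{cor}\label{singular}
The singular scheme of $\wt D\cap U_A$ is a flat lifting of $\Sigma$.
\end{cor}

\begin{proof}
Near $\Sigma$ the functions $\tilde f_1,\tilde f_2$ are part of a system of \'etale coordinates over $A$. So the singular scheme is $\{\tilde f_1=\tilde f_2=0\}$.
\end{proof}

\section{Divisors with a prescribed double locus}\label{double}

Let $\Lambda\subset B$ be a smooth connected closed subvariety of codimension two, with ideal $I$, normal bundle $N$ and generic point $\eta$. In this section we choose $D$ so that a lifting of $X(D)$ produces a lifting of $\Lambda$.

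\subsection{}\label{bertini}
We need two standard tools. The first is Bertini's theorem, in a form valid in every characteristic. Let $\cO(1)$ be very ample, and suppose that $I^j\otimes L(-1)$ is globally generated. Then the sections of $I^j\otimes L$ generate the $1$-jets of $L$ at every point outside $\Lambda$. By counting dimensions, the zero loci of general sections are smooth and transversal outside $\Lambda$. This remains true after adding a fixed section of $L$.

The second is a version of Hironaka's lemma \cite[III, 9.12]{Hartshorne}.

\begin{lemma}\label{hironaka}
Let $\cC\subset\cB_V$ be an integral closed subscheme, flat over $V$. Suppose that its special fibre has support $\Lambda$ and is reduced at $\eta$. Then its special fibre is $\Lambda$.
\end{lemma}

\begin{proof}
The normalization $\cC'\to\cC$ is finite, and it is an isomorphism at $\eta$. The special fibre of $\cC'$ has pure dimension $\dim\Lambda$ and no embedded points. So it is integral, and finite and birational over $\Lambda$. Since $\Lambda$ is normal, it equals $\Lambda$. By Nakayama's lemma and properness, $\cC'\to\cB_V$ is a closed immersion. Thus $\cC'=\cC$.
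\end{proof}

\subsection{}
To obtain a variety, we use a divisor with two components and order them differently along different parts of their intersection.

\begin{prop}\label{variety}
There is an oriented divisor $D$ such that $X(D)$ is a variety with the following property. If $X(D)$ lifts over $V$, then $\Lambda$ lifts to a flat closed subscheme of $\cB_V$.
\end{prop}

\begin{proof}
Let $L$ be sufficiently ample, and let $D_1,D_2$ be the zero loci of two general sections of $I\otimes L$. Let $Z\subsetneq\Lambda$ be the set of points of $\Lambda$ at which these sections do not generate $I\otimes L$. On $U=B\setminus Z$, the divisors $D_i$ are smooth and transversal. They are connected and normal, hence irreducible. Write $D_1\cap D_2=\Lambda\cup\Lambda'$, where $\Lambda'$ is the union of the remaining components. Then $\Lambda\cap\Lambda'\subset Z$. We orient $D=D_1+D_2$ by declaring that
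\[
\text{the first branch is $D_1$ along $\Lambda\setminus Z$, and $D_2$ along $\Lambda'\setminus Z$.}
\]
By Proposition \ref{split}, $X=X(D)$ is a variety.

Let $\cX$ be a lifting of $X$ over $V$. Shrinking it around $X$, we may assume that it is smooth and integral. We apply Proposition \ref{liftings} to its reductions modulo $\varpi^m$. By uniqueness, the local liftings of each $D_i$ glue. They extend across $Z$ and algebraize to relative Cartier divisors $\cD_1,\cD_2\subset\cB_V$, with local equations $g_1,g_2$.

Put $\cP=\cB_V\times\PP^1$, with function field $K$. Let $\cY_1$ and $\cY_2$ be the modifications of $\cP$ given by \eqref{model} with $(f_1,f_2)=(g_1,g_2)$ and $(g_2,g_1)$ respectively. They are iterated blow-ups along regular sequences, so they are integral and proper over $\cP$. The variety $X$ is covered by
\[
X_1=\pi^{-1}(U\setminus\Lambda'),\qquad X_2=\pi^{-1}(U\setminus\Lambda).
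\]
On $X_i$, Proposition \ref{liftings} identifies the $\varpi$-adic completions of $\cX$ and $\cY_i$. (The local identifications glue, because they are unique over $\cP$.) In particular, $K$ and the function field $K(\cX)$ have the same $\varpi$-adic completion $\widehat K$.

\emph{Step 1: we have $K(\cX)\subseteq K$ inside $\widehat K$.} The map $\rho$ is an isomorphism over the open set $P^\circ=(U\times\PP^1)\setminus(D\times\{0\})$, whose complement in $B\times\PP^1$ has codimension two. The complement of $P^\circ$ in $X$ consists of two irreducible exceptional divisors $E_1,E_2$. They lift to the completion of $\cX$, as the exceptional divisors of the blow-ups above.

An element of $K(\cX)$ is a ratio of two sections of a line bundle $\mathcal M$ on $\cX$. We can write $\mathcal M|_X\simeq(\rho^*\mathcal N)(a_1E_1+a_2E_2)$ for some line bundle $\mathcal N$ on $\cP$. This isomorphism lifts to the completion, since $H^1(X,\cO_X)=0$. So our two sections give formal sections of $\mathcal N$ over $P^\circ$. These extend to $\cP$ modulo every $\varpi^m$, and hence they come from $H^0(\cP,\mathcal N)$. Their ratio lies in $K$.

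\emph{Step 2: the induced rational map $\psi_i\colon\cY_i\dashrightarrow\cX$ is defined and \'etale at every $x\in X_i$.} The rings $\cO_{\cX,x}$ and $\cO_{\cY_i,x}$ have the same $\varpi$-adic completion $R\subset\widehat K$. By faithful flatness, $R\cap K=\cO_{\cY_i,x}$. So Step 1 gives $\cO_{\cX,x}\subseteq\cO_{\cY_i,x}$, and this inclusion is an isomorphism after completion.

\emph{Step 3: we use that $\cX$ is separated.} The scheme $\cD_1\cap\cD_2$ is smooth over $V$ at $\eta$. Let $\cC$ be its irreducible component through $\eta$, with the reduced structure and with generic point $\xi$. The support of its special fibre is a union of components of $\Lambda\cup\Lambda'$. By Lemma \ref{hironaka}, it is enough to show that $\cC$ contains no generic point $\eta'$ of $\Lambda'$. Suppose that it does.

The local ring of $\cP$ at $(\xi,0)$ is regular with parameters $t,g_1,g_2$. Let $v$ be the valuation of $K$ given by the order of vanishing at this point. Its residue field is the purely transcendental extension $\kappa(\xi)(t/g_1,t/g_2)$. Its centre $y_i$ on $\cY_i$ is the generic point of the middle component of the fibre over $\xi$, so
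\[
\kappa(y_i)=\kappa(\xi)(t/g_i).
\]
By properness, $y_1$ specializes to a point over $\eta$, which lies in $X_1$. Likewise $y_2$ specializes to a point over $\eta'$, which lies in $X_2$. By Step 2, the map $\psi_i$ is defined and \'etale at $y_i$.

Both $\psi_1(y_1)$ and $\psi_2(y_2)$ are centres of $v|_{K(\cX)}$. Since $\cX$ is separated, they are the same point. Its residue field is contained in $\kappa(y_1)\cap\kappa(y_2)=\kappa(\xi)$. But $\psi_1$ is \'etale at $y_1$, so $\kappa(y_1)$ is finite over this residue field. This is a contradiction.
\end{proof}

\subsection{}
To obstruct formal liftings, we smooth away the residual locus $\Lambda'$. The two branches along $\Lambda$ then exist only \'etale locally, which is why we need algebraic spaces.

\begin{lemma}\label{nodal}
Let $L$ be an ample line bundle such that $I^3\otimes L(-1)$ is globally generated. Let $f\in H^0(B,I^2\otimes L)$, and let $h\in H^0(\Lambda,\op{Sym}^2N^\vee\otimes L)$ be its class modulo $I^3$. Suppose that at $\eta$ the form $h$ is a product of two independent linear forms. Then for general $g\in H^0(B,I^3\otimes L)$, the divisor $D=\{f+g=0\}$ is smooth outside $\Lambda$. It can be oriented with $Z\subsetneq\Lambda$ and $\Sigma=\Lambda\setminus Z$.
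\end{lemma}

\begin{proof}
Smoothness follows from \ref{bertini}. Near $\eta$, we trivialize $L$ and choose generators $y_1,y_2$ of $I$ with $h=y_1y_2$. Since $I^3=I\cdot(y_1^2,y_2^2)$, the equation of $D$ is $y_1y_2+\alpha y_1^2+\beta y_2^2$ for some $\alpha,\beta\in I$. Adjoin a root $u$ of $u^2-u+\alpha\beta$ which equals $1$ along $\Lambda$. On this \'etale neighbourhood the equation becomes
\[
u^{-1}(uy_1+\beta y_2)(uy_2+\alpha y_1).
\]
So $D$ has normal crossings along a dense open subset of $\Lambda$. We take the first branch to be the one tangent to $y_1=0$.
\end{proof}

Such data always exist: we can take for $f$ the product of two general sections of a sufficiently positive twist of $I$.

\begin{prop}\label{formal}
Let $D$ be as in Lemma \ref{nodal}. If $X(D)$ has a formal lifting over $V$, then $\Lambda$ lifts to a flat closed subscheme of $\cB_V$.
\end{prop}

\begin{proof}
The divisors given by Proposition \ref{liftings} algebraize to a relative Cartier divisor $\cD\subset\cB_V$. Let $R$ be the local ring at $\eta$ of its singular scheme. By Corollary \ref{singular}, the ring $R/\varpi^m$ is flat over $V/\varpi^m$ for every $m$, and $R/\varpi$ is a field. So $R$ is a discrete valuation ring with uniformizer $\varpi$. Let $\cC\subset\cB_V$ be the closure of its generic point. The special fibre of $\cC$ is reduced at $\eta$, and its support is contained in $\op{Sing}D=\Lambda$. We conclude by Lemma \ref{hironaka}.
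\end{proof}

\subsection{}
When $\Lambda$ is a curve, a good choice of $h$ moves an obstruction modulo $p^2$ for $\Lambda$ to an obstruction modulo $p^3$ for $X(D)$.

\begin{prop}\label{modp3}
Suppose that $\dim B=3$ and that $\Lambda$ does not lift to a flat closed subscheme of $\cB_{W_2}$. Then there is an oriented divisor $D$ such that $X(D)$ does not lift over $W_3$.
\end{prop}

\begin{proof}
The local liftings of $\Lambda$ inside $\cB_{W_2}$ form a torsor under $N$, whose class $o\in H^1(\Lambda,N)$ is nonzero. By Serre duality, there is a map $\ell_1\colon N\to\omega_\Lambda$ with
\[
\ell_1(o)\neq0\quad\text{in }H^1(\Lambda,\omega_\Lambda).
\]
Let $L$ be sufficiently ample. Since $N$ has rank two and $\Lambda$ is a curve, a general map $\ell_2\colon N\to L\otimes\omega_\Lambda^{-1}$ is surjective, and it is generically independent of $\ell_1$. By Serre vanishing, $h=\ell_1\ell_2$ lifts to a section of $I^2\otimes L$. Let $D$ be the oriented divisor given by Lemma \ref{nodal}.

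Suppose that $X(D)$ lifts over $W_3$. We get a divisor $\wt D\subset\cB_{W_3}$ whose singular scheme over $U$ is a flat lifting $\wt\Sigma$ of $\Lambda\setminus Z$. Its reduction modulo $p^2$ is a section of our torsor over $\Lambda\setminus Z$. We claim that the induced section of the pushout torsor under $\omega_\Lambda$ extends over every $x\in Z$. This gives $\ell_1(o)=0$, which is a contradiction.

Choose \'etale coordinates $s,y_1,y_2$ on $\cB_{W_3}$ near $x$ such that $\{y=0\}$ lifts $\Lambda$. Let $R$ be the local ring of $\{y=0\}$ at $x$, and let $R'$ be its local ring at $\eta$. At $\eta$, the subscheme $\wt\Sigma$ is given by $y=pu$ for some $u\in R'^{\,2}$. The reduction $\bar u\in N_\eta$ is the difference of our two liftings modulo $p^2$. So the claim is that $\ell_1(\bar u)$ is regular at $x$.

We expand an equation of $\wt D$ in $R[[y_1,y_2]]$ as
\[
\tilde f=c+\lambda(y)+\tilde h(y)+(\text{terms of degree at least }3).
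\]
Here $\lambda$ is linear, $c$ and $\lambda$ are divisible by $p$, and the quadratic form $\tilde h$ lifts $h$. Let $\tilde b(y,y')=\tilde h(y+y')-\tilde h(y)-\tilde h(y')$, with reduction $b$. Both $\tilde f$ and its derivatives vanish at $y=pu$. Since $p^3=0$, this gives
\[
\lambda+p\,\tilde b(u,-)\equiv0\pmod{p^2},\qquad c+p\lambda(u)+p^2\tilde h(u)=0 .
\]
The first equation implies $p\lambda(u)=-2p^2\tilde h(u)$, so the second one reads
\[
c=p^2\tilde h(u).
\]
Now $c$ and $\lambda$ are defined over $R$, and $R\cap p^jR'=p^jR$ by flatness. Therefore the linear form $b(\bar u,-)$ and the scalar $h(\bar u)$ are regular at $x$.

Trivialize the line bundles at $x$, and choose $e\in N_x$ with $\ell_2(e)=1$. The two rational functions $\ell_1(\bar u)$ and $\ell_1(e)\ell_2(\bar u)$ have sum $b(\bar u,e)$ and product $\ell_1(e)h(\bar u)$. Hence they are integral over $\cO_{\Lambda,x}$, and so they belong to this ring. This proves the claim.
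\end{proof}

\section{The examples}\label{examples}

It remains to find non-liftable subvarieties of codimension two in varieties satisfying \ref{base}. We give one which is obstructed in characteristic zero, and one, a curve, which is obstructed modulo $p^2$. All ambient varieties below are defined over $\mathbb F_p$, and $F$ denotes the $k$-linear Frobenius.

\subsection{The graph of Frobenius}
The use of this graph follows \cite{AZ17}. For liftings of Frobenius on surfaces in general, see \cite{AWZ}.

Let $\mathcal S$ be the blow-up of $\PP^2_W$ at the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$, and let $S$ be its special fibre.

\begin{lemma}\label{graph}
The scheme $\cB=\mathcal S\times_W\mathcal S$ satisfies the assumptions of \ref{base}. The graph $\Lambda\subset S\times S$ of $F$ does not lift to a flat closed subscheme of $\cB_V$ for any $V$.
\end{lemma}

\begin{proof}
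The triangle $xz(x-y)=0$ contains the four points. So the splitting $(xz(x-y))^{p-1}$ of $\PP^2$ extends to $S$, and $S\times S$ is $F$-split. A vector field on $\PP^2$ which vanishes at the four points is zero. Comparing dimensions, we see that evaluation at these points is bijective, and hence $H^1(S,T_S)=0$. The K\"unneth formula gives the required vanishings.

A lifting of $\Lambda$ is the graph of a morphism $\phi\colon\mathcal S_V\to\mathcal S_V$ which lifts $F$. Let $E\subset\mathcal S_V$ be one of the ten relative $(-1)$-curves. Since $H^1(S,\cO_S)=0$, we have $\phi^*\cO(E)\simeq\cO(pE)$. The divisor $pE$ does not move, so $\phi^*E=pE$. The fibres of $u=x/y\colon\mathcal S_V\to\PP^1_V$ over $0$, $1$ and $\infty$ consist of such curves. Therefore $\phi^*u=au^p$ and $\phi^*(u-1)=b(u-1)^p$ for nonzero constants $a,b$. Thus $au^p-1=b(u-1)^p$, and the coefficient of $u$ gives $pb=0$. This is impossible in characteristic zero.
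\end{proof}

\subsection{A curve on the quadric threefold}
Assume that $p>2$. Let $\cB\subset\PP^4_W$ be the quadric defined by
\[
q=x_0x_1+x_2x_3+x_4^2 .
\]
The Euler and normal bundle sequences give the vanishings in \ref{base}. Let $T$ be the $k$-linear endomorphism of $k[x_0,\ldots,x_4]$ which sends $(x_0\cdots x_4)^{p-1}m^p$ to $m$ for each monomial $m$, and kills all other monomials. It satisfies $T(F^*(a)g)=aT(g)$. As $F^*q=q^p$, every map of the form $g\mapsto T(q^{p-1}rg)$ preserves the ideal $(q)$. For $r=(x_2x_3x_4)^{p-1}$ we get a splitting of $B$.

The matrix
\[
\Phi=\begin{pmatrix}x_4&0&x_0&x_2\\0&x_4&-x_3&x_1\\x_1&-x_2&-x_4&0\\x_3&x_0&0&-x_4\end{pmatrix}
\]
satisfies $\Phi^2=q\cdot\op{id}$. The cokernel $G$ of $\Phi\colon\cO_{\PP^4}(-1)^4\to\cO_{\PP^4}^4$ is the spinor bundle of rank two on $B$. The next lemma is in the spirit of Zdanowicz's results on Frobenius pullbacks of homogeneous bundles \cite{Zda21} and on ordinary double points \cite{Zda18}. We prove it directly, using the periodic resolutions of \cite{Eisenbud}.

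\begin{lemma}\label{spinor}
The vector bundle $E=F^*G$ does not lift to $\cB_{W_2}$.
\end{lemma}

\begin{proof}
On $B$, the bundle $G$ has a resolution with terms $P_j=\cO_B(-j)^4$ and all differentials equal to $\Phi$. It is spliced from the twists of $0\to G(-1)\to\cO_B^4\to G\to0$. The surjection $P_2\to G(-2)$ defines a class $\chi\in\op{Ext}^2(G,G(-2))$. Up to sign, it is the image of the identity under the connecting maps
\[
\op{Hom}(G(-2),G(-2))\to\op{Ext}^1(G(-1),G(-2))\to\op{Ext}^2(G,G(-2)).
\]
The resolution on $\PP^4$ shows that $H^0(G(-1))=H^1(G(-2))=0$. So both maps are injective, and $\chi\neq0$.

The resolution $F^*P_\bullet$ of $E$ lifts to a sequence of bundles $\wt P_j=\cO(-pj)^4$ on $\cB_{W_2}$, with maps $\Phi(x_0^p,\ldots,x_4^p)$. The composition of two consecutive maps is $pw\cdot\op{id}$, where
\[
w=\frac{q(x_0^p,\ldots,x_4^p)-q^p}{p}\in\mathbb Z[x_0,\ldots,x_4].
\]
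Suppose that $\wt E$ lifts $E$. Let $C^\bullet$ be the total graded module of \v Cech cochains of $\mathcal Hom(\wt P_\bullet,\wt E)$ for a finite affine cover, and let $\partial$ be its total operator. It is flat over $W_2$, and $\partial^2$ is precomposition with $pw\colon\wt P_{j+2}\to\wt P_j$. The complex $C^\bullet/p$ computes $\op{Ext}^\bullet(E,E)$. Lift the augmentation $\epsilon\colon F^*P_0\to E$ to a cochain $\tilde\epsilon\in C^0$. Then $\partial\tilde\epsilon=p\gamma$ for some $\gamma$, and applying $\partial$ gives $\partial\gamma\equiv\epsilon\circ w$ modulo $p$. In other words,
\begin{equation}\label{vanishing}
w\cdot F^*\chi=0\quad\text{in }\op{Ext}^2(E,E).
\end{equation}

On the other hand, the formula $\theta(g)=T(q^{p-1}x_4^{p-3}g)$ defines a map $\theta\colon F_*\cO_B(2p)\to\cO_B$. The constant $\theta(w)$ is the coefficient of $(x_0x_1x_2x_3)^{p-1}x_4^2$ in $q^{p-1}w$. The term $q(x_0^p,\ldots,x_4^p)$ does not contribute to it, so
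\[
\theta(w)=-\frac1p\cdot\frac{(2p-1)!}{(p-1)!\,(p-1)!}\equiv-1\pmod p .
\]
Hence the map $\cO_B\to F_*\cO_B(2p)$ sending $1$ to $w$ is split injective. We tensor it with $\mathcal Hom(G,G(-2))$ and take $H^2$. By the projection formula, this shows that $w\cdot F^*\chi\neq0$, which contradicts \eqref{vanishing}.
\end{proof}

We pass from the bundle to a curve by the Hartshorne--Serre correspondence.

\begin{lemma}\label{curve}
There is a smooth connected curve $\Lambda\subset B$ which does not lift to a flat closed subscheme of $\cB_{W_2}$.
\end{lemma}

\begin{proof}
For $m\gg0$, a general section of $E(m)$ vanishes along a smooth curve $\Lambda$. With $M=\det(E(m))$, we have an exact sequence
\[
0\to\cO_B\to E(m)\to I\otimes M\to0 .
\]
Line bundles on $B$ have no $H^2$, and $H^1(E^\vee(-m))=H^1(E(m)\otimes\omega_B)=0$ for large $m$. Hence $H^1(I)=0$ and $H^1(I\otimes M\otimes\omega_B)=0$. The first vanishing shows that $\Lambda$ is connected. By Serre duality, the second one shows that $\op{Ext}^2(I\otimes M,\cO_B)=0$.

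Suppose that $\Lambda$ has a flat lifting with ideal $\wt I$, and let $\wt M$ lift $M$. By flatness, we have $\op{Ext}^i(\wt I\otimes\wt M,\cO_B)=\op{Ext}^i_B(I\otimes M,\cO_B)$. The sequence $0\to\cO_B\to\cO_{\cB_{W_2}}\to\cO_B\to0$ now shows that the extension above lifts to an extension of $\wt I\otimes\wt M$ by $\cO_{\cB_{W_2}}$. Its middle term is a flat lifting of $E(m)$. This contradicts Lemma \ref{spinor}.
\end{proof}

\subsection{Non-liftable Frobenius split spaces}
We can now put the pieces together.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}[(a)]
\item There is a smooth $F$-split variety of dimension $5$ over $k$ which has no lifting over any discrete valuation ring of characteristic zero with residue field $k$.
\item There is a smooth separated $F$-split algebraic space of finite type and dimension $5$ over $k$ which has no formal lifting over any such ring.
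\item If $p>2$, there is a smooth separated $F$-split algebraic space of finite type and dimension $4$ over $k$ which has no lifting over $W_3(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
All three are of the form $X(D)$, so they are smooth, separated and $F$-split by Proposition \ref{split}. For (a) and (b), we apply Propositions \ref{variety} and \ref{formal} to the graph of Lemma \ref{graph}. For (c), we apply Proposition \ref{modp3} to the curve of Lemma \ref{curve}.
\end{proof}

\begin{remark}
All these spaces lift over $W_2(k)$, and the lifting can be seen directly. The canonical lifting of $B$ is a closed subscheme of $W_2(B)$, so local functions have Teichm\"uller representatives $[f]$ on it. These are multiplicative and compatible with \'etale maps. Thus the divisor $[f]=0$ has the branches $[f_1]=0$ and $[f_2]=0$ on every chart, and the equations \eqref{model} lift and glue.
\end{remark}

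\begin{remark}
The variety in (a) does lift formally over $W(k)$, since we can lift $D_1$ and $D_2$ separately. What fails is the existence of a separated algebraization. In all three examples the poles of the lifting of $\Lambda\setminus Z$ modulo $p^2$ lie along the deleted set $Z$, and the construction gives no $F$-split way to fill in the fibres over $Z$. This is the reason why the proper case remains open.
\end{remark}

\end{document}
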